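# Poincaré index formula and the binding of vortices to stagnation points in a Bose–Einstein condensate with large angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a two dimensional condensate in a harmonic trap, with coupling $g$ and prescribed angular momentum $l$ per atom. Garaud and Niemi found numerically that the vortices of its ground state outnumber the stagnation points by one, and that the two pair up as $l$ grows. We prove an index formula and a binding theorem for all ground states and metastable states, whenever $l$ is large and $g/l$ is bounded. Outside a central disk and a boundary layer, both of width independent of $l$, vortices and stagnation points form clusters of zero winding number. The clusters shrink as a power of their distance from the trap center. We also locate the saddle that is bound to a nondegenerate vortex. At $g=1$, with the help of a recent crystallization theorem, the pairing in the bulk is shown to be one to one for every large $l$.

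## 1 Introduction

A trapped Bose–Einstein condensate stores angular momentum in quantized vortices, and in mean field theory these are zeros of a solution of the Gross–Pitaevskii equation. The superflow also has stagnation points, where the velocity vanishes but the density does not. Both kinds of points carry a Poincaré index, as is familiar from linear wave fields [1].

Garaud and Niemi [2] computed the minimum energy states at fixed angular momentum $l$. They found total index one. For small $l$ the stagnation points gather at the trap center, while for larger $l$ they attach to individual vortices. They compared this with the Kosterlitz–Thouless transition, and asked whether it is a true phase transition. Their evidence is numerical. The general existence theorem for such constrained minimizers, due to Nenciu, Shen and Sparber [3], leaves the harmonic trap open.

More is known at fixed angular velocity $\Omega\uparrow1$. Nguyen and Rougerie [4] derived the averaged density in the lowest Landau level regime, which corresponds to $g\ll l$. Di Fratta and Slastikov [5] proved that the vortices form a triangular crystal in each fixed interior fraction of the cloud. They assume $g=1$ and an energy within $o(1-\Omega)$ of the minimum. Under the same assumptions, the sequel [6] bounds the density from above up to the edge. To our knowledge these works do not treat stagnation points. A pairing of zeros with critical points is known for *random* holomorphic functions, from the work of Dennis and Hannay [7], Hanin [8], and O'Rourke and Williams [9]. The mechanism there is the same as here: the flow of one vortex cancels a large background flow.

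Here we prove the index formula and the binding for the full nonlinear equation. Theorems 1 and 2 use only stability, with no assumption on the energy or on crystalline order. They reach beyond the lowest Landau level regime, to $g\le\Lambda l$ with arbitrary $\Lambda$, and they hold up to a bounded distance from the edge. In Theorem 3 we show that [5] applies to the ground states at *every* large $l$, including any that do not minimize the energy at fixed $\Omega$, and obtain a one to one pairing. The Appendix treats point vortices, with explicit constants.

## 2 Theoretical framework

### 2.1 Circulation and winding number

We identify $x=(x_1,x_2)$ with $z=x_1+ix_2$ and write $x^\perp=(-x_2,x_1)$. The superflow of a wave function $u$ is $\mathbf v=\nabla\arg u$. A *core* is a zero of $u$. A *stagnation point* is a point where $u\neq0$ and $\mathbf v=0$. Both are called *fixed points*. For a counterclockwise Jordan curve $\Gamma$ that avoids them, the circulation and the winding number are
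$$
n_{\mathbf v}(\Gamma)=\frac1{2\pi}\oint_\Gamma \mathbf v\cdot d\ell,\qquad
i_{\mathbf v}(\Gamma)=\frac1{2\pi}\oint_\Gamma\frac{v_1dv_2-v_2dv_1}{|\mathbf v|^2}.
$$
The circulation only requires $u\ne0$ on $\Gamma$.

### 2.2 Poincaré index formula

If $\Gamma$ encloses finitely many fixed points, $i_{\mathbf v}(\Gamma)$ is the sum of their winding numbers. A core is *nondegenerate* if the real differential $du$ is invertible there. It then contributes $+1$, whatever the sign of its circulation. A stagnation point is nondegenerate if $d\mathbf v$ is invertible there. It contributes $-1$ if it is a saddle, and $+1$ if it is a source or a sink.

We call a disk *neutral* if its boundary avoids the fixed points and has $i_{\mathbf v}=0$. If the fixed points in a neutral disk are nondegenerate, every core in it can be assigned its own saddle in the same disk.

### 2.3 Gross–Pitaevskii equation

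Let $H_0=\frac12(-\Delta+|x|^2)$ and $L=-ix^\perp\cdot\nabla$, so that $H_0\pm L\ge1$. For $g>0$, let $e(l)$ be the infimum of
$$
F(\psi)=\langle\psi,H_0\psi\rangle+\frac g2\int|\psi|^4
\quad\text{subject to}\quad \|\psi\|_2=1,\quad\langle\psi,L\psi\rangle=l,
$$
in the space $\Sigma=\{\psi\in H^1:|x|\psi\in L^2\}$. A minimizer is a *ground state*.

**Proposition.** *Ground states exist for all $g>0$ and $l\in\mathbb R$, and $e(l)\le e(l')+|l-l'|$.*

*Proof.* We use the well known separation of the center of mass. Let $\psi$ be normalized, with angular momentum $l'$, mean position $q_0$ and mean momentum $p_0$. A translation and a boost move these means to arbitrary values $q,p$. They change $F$ by $\frac12(|q|^2+|p|^2-|q_0|^2-|p_0|^2)$, and the angular momentum by $q\wedge p-q_0\wedge p_0$. Choose $p=\pm q^\perp$ with $q\wedge p=l-l'+q_0\wedge p_0$. The new state has angular momentum $l$ and energy at most $F(\psi)+|l-l'|$. This proves the inequality.

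A minimizing sequence has a subsequence that converges weakly in $\Sigma$, and strongly in $L^2\cap L^4$, to some $\psi$ with angular momentum $l'$. The nonnegative forms $H_0\pm L$ are weakly lower semicontinuous, so $F(\psi)+|l-l'|\le e(l)$. The construction above turns $\psi$ into a ground state. ∎

We call an admissible $\psi$ a *stable state* if, for some real $\mu$ and $\Omega$,
$$
(H_0-\Omega L-\mu)\psi+g|\psi|^2\psi=0, \tag{1}
$$
and if the second variation
$$
\langle w,(H_0-\Omega L-\mu)w\rangle+g\int\Big(|\psi|^2|w|^2+2(\operatorname{Re}\bar\psi w)^2\Big) \tag{2}
$$
is nonnegative whenever $\operatorname{Re}\langle\psi,w\rangle=\operatorname{Re}\langle L\psi,w\rangle=0$.

Every local constrained minimizer is stable. When the two constraints are independent, this is the Lagrange multiplier theorem. Otherwise $L\psi=l\psi$, and variations within this eigenspace give (1) with $\Omega=0$. For $w$ real-orthogonal to $\psi$ with $\langle w,(L-l)w\rangle=0$, the normalized state $\psi+sw$ is admissible. Thus (2) is nonnegative on the null cone of an indefinite form. By Finsler's lemma [10], it becomes nonnegative after subtracting $\Omega\langle w,(L-l)w\rangle$ for a suitable $\Omega$, and this replacement preserves (1).

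There are only two real constraints, so a stable state has the following property.

**(S)** The Hermitian form of $H_0-\Omega L-\mu+3g|\psi|^2$ is not negative definite on any two dimensional complex subspace.

Equation (1) alone does not force the total index to be one. Let $\psi_0$ be a centered vortex solution, with phase equal to the polar angle and no zero away from the origin. For $b\neq0$, the function $e^{ib^\perp\cdot x}\psi_0(x-b)$ solves (1) with $\Omega=1$. Its velocity $b^\perp+(x-b)^\perp/|x-b|^2$ has one core and one saddle, the latter at $b-b/|b|^2$. The total index is zero.

### 2.4 Co-rotating variables

In the regime we study, Lemma 1 shows that $0<\Omega<1<\mu$. Put
$$
u(x)=\sqrt{2g/\Omega}\;\psi(x/\sqrt\Omega),\qquad \lambda=\frac{2\mu}\Omega-2,\qquad R^2=\frac{\lambda}{\Omega^{-2}-1},\qquad m(x)=\lambda\Big(1-\frac{|x|^2}{R^2}\Big).
$$
Positions are measured in these variables from now on. Let
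$$
P=-i\nabla-x^\perp,\qquad H=P^2,\qquad D=P_1+iP_2=-i(2\partial_{\bar z}+z).
$$
Then $D^*D=H-2$ and $L=|x|^2+x^\perp\cdot P$, and (1) becomes
$$
(H-2)u+|u|^2u=mu,\qquad \|u\|_2^2=2g. \tag{3}
$$
Up to positive factors, the operator in (S) is $H-2-m+3|u|^2$, and (2) is
$$
Q(w)=\int |Pw|^2-(2+m)|w|^2+|u|^2|w|^2+2(\operatorname{Re}\bar uw)^2 .
$$
The kernel of $D$ is the lowest Landau level. Its orthonormal basis $\varphi_k=z^ke^{-|z|^2/2}/\sqrt{\pi k!}$ satisfies $\sum_k|\varphi_k|^2=1/\pi$ and $\int|x|^2|\varphi_k|^2=k+1$.

## 3 Asymptotic analysis

Fix $\Lambda>0$. We consider stable states with $0<g\le\Lambda l$ and with $l$ larger than a constant depending on $\Lambda$. Constants $c,C$ depend only on $\Lambda$, and $A\asymp B$ means $cB\le A\le CB$.

**Theorem 1.** *There are $r_0,\alpha,C>0$, depending only on $\Lambda$, such that every such state has the following properties in $\mathcal D=\{|x|\le R-r_0\}$.*

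*(a) We have $R^2\asymp l$, and the fraction of atoms outside $\mathcal D$ is at most $Cl^{-1/10}$.*

*(b) For each disk $B(b,\rho)\subset\mathcal D$ with $\rho\ge1$, there is a Jordan curve $\Gamma$ enclosing it, within distance one of its boundary, such that*
$$|n_{\mathbf v}(\Gamma)-\rho^2|\le C\rho .$$
*If $b=0$ and $\rho\ge r_0$, then $i_{\mathbf v}(\Gamma)=1$. The disk contains at most $C\rho^2$ cores, and at least $\rho^2/C$ cores if $\rho\ge C$.*

*(c) All fixed points with $r_0\le|x|\le R-r_0$ lie in a finite family of disjoint neutral disks. A disk of this family with center $x$ has radius at most $C|x|^{-\alpha}$.*

Thus $\mathcal D$ contains of order $l$ cores, and all but a bounded number of them lie in the neutral disks.

**Theorem 2.** *For a core $a\in\mathcal D$, $a\neq0$, let $M=m(a)^{-1/2}du(a)$, a real $2\times2$ matrix, and let $\hat a=a/|a|$.*

*(a) For each $\delta>0$ there are $\rho_\delta\in(0,\frac14]$ and $C_\delta$ with the following property. If $|\det M|\ge\delta$ and $|a|\ge C_\delta$, then $B(a,\rho_\delta)$ contains no other core and exactly one stagnation point $s$. It is a nondegenerate saddle, and*
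$$
\Big|s-a+\gamma\frac a{|a|^2}\Big|\le\frac{C_\delta}{|a|^2},\qquad \gamma=\frac{\det M}{|M\hat a|^2}. \tag{4}
$$

*(b) Take a sequence of states and points $a$ with $g/l\to0$ and $R-|a|\to\infty$. If the points are cores of circulation one, at distance bounded below from all other cores, then $\liminf\det M>0$ and $\gamma\to1$. If they are stagnation points and $|a|\to\infty$, then their distance to the nearest core tends to zero.*

**Theorem 3.** *Let $g=1$. There is $r_1$ such that the following holds for every $\theta<1$, every sufficiently large $l$ and every ground state. Each core $a$ with $r_1\le|a|\le\theta\sqrt{3l}$ has exactly one stagnation point $s$ within distance $\frac12$. It is a nondegenerate saddle, and uniformly as $l\to\infty$,*
$$
s=a-(1+o(1))\frac a{|a|^2}+O(|a|^{-2}).
$$
*Every stagnation point with $r_1+1\le|s|\le\theta\sqrt{3l}-1$ belongs in this way to exactly one core.*

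### 3.1 Size of the condensate

Let $\mathbb E$ denote the mean with respect to the probability density $|u|^2/2g$. Put $t=|x|^2/R^2$ and $\tau=\min(t,4)$.

**Lemma 1.** *We have $\frac12<\Omega<1<\mu$, and*
$$
R^2\asymp l,\qquad\lambda\asymp g/l,\qquad 1-\Omega\asymp g/l^2,\qquad \|u\|_4^4\le2g\lambda .
$$
*For measurable sets $S$ and bounded real functions $\zeta$,*
$$
\mathbb E\,1_S\le C|S|^{1/2}/R, \tag{5}
$$
$$
\frac{\operatorname{Re}\langle Lu,\zeta u\rangle}{2g}=R^2\,\mathbb E(\zeta t)+O(R\|\zeta\|_\infty),\qquad \operatorname{Cov}(\tau,t)\ge c. \tag{6}
$$

*Proof.* Apply (S) to a fixed two dimensional space of radial test functions, dilated by a factor $\beta$. This gives $\mu\le C(\beta^2+(1+g)\beta^{-2})$, and hence $\mu\le C\sqrt l$. Pairing (1) with $\psi$ gives $\mu>1+(1-\Omega)l$. Therefore $1-\Omega\le Cl^{-1/2}$.

Suppose $\Omega\ge1$. The eigenvalue of $H_0-\Omega L-\mu$ on $\varphi_k$ is $1-\mu+(1-\Omega)k$, which stays below a negative constant for large $k$. Since $\|\varphi_k\|_\infty\to0$, the span of $\varphi_k,\varphi_{k+1}$ then violates (S). Thus $\Omega<1<\mu$ and $0<\lambda\le C\sqrt l$. The operator $H_0-\Omega L$ is now comparable to $H_0$ and commutes with it, so the usual bootstrap shows that $u$ is a Schwartz function.

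Pairing (3) with $u$ gives
$$
\|Du\|_2^2+\|u\|_4^4=\int m|u|^2 .
$$
It follows that $\mathbb Et\le1$, $\|Pu\|_2^2\le2g(2+\lambda)$, $\|u\|_4^4\le2g\lambda$ and $\|u\|_4^2\le\|m_+\|_2\le C\lambda R$. From $L=|x|^2+x^\perp\cdot P$ we obtain the first formula in (6), with error at most $R\sqrt{2+\lambda}\,\|\zeta\|_\infty$. For $\zeta=1$ it gives $l\le R^2+CRl^{1/4}$, so $R^2\ge cl$.

At least three quarters of the mass lies in $|x|\le2R$. The Cauchy–Schwarz inequality therefore gives $g\le C\lambda R^2$.

For the reverse bound, restrict the form of $H-2-m+3|u|^2$ to the span of $\varphi_0,\dots,\varphi_{n-1}$, where $n=\lfloor R^2/2\rfloor$. Its trace is at most $6g/\pi-n\lambda/2$. By (S) it has at most one negative eigenvalue, and that eigenvalue is at least $-\lambda$. Hence $g\asymp\lambda R^2$. This proves $\lambda\le C$, the error bound in (6), and (5).

By (5), the probability that $t$ lies in an interval $I$ is at most $C|I|^{1/2}$. The probability that $\tau=4$ is at most $\frac14$. Thus $\operatorname{Var}\tau\ge c$ and $\mathbb Et\ge c$. Both $\tau$ and $t-\tau$ are nondecreasing in $t$, so $\operatorname{Cov}(\tau,t)\ge\operatorname{Var}\tau$. Finally, $l\ge cR^2-CR$ gives $R^2\asymp l$, and $1-\Omega\asymp\lambda/R^2$ by the definition of $R$. ∎

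### 3.2 Local density

Put $Y=(|u|^2-m)u$ and $q=Du$. Then
$$
-Y=D^*q=-2ie^{|z|^2/2}\partial_z\big(e^{-|z|^2/2}q\big).
$$
The Cauchy–Pompeiu formula bounds $|q(0)|$ by $\int k|Y|$, where $k(y)=e^{-|y|^2/2}/(2\pi|y|)$. Magnetic translations commute with $D$ and $D^*$, so $|Du|\le k*|Y|$ everywhere. Pair (3) with $\chi u$, for a bounded Lipschitz function $\chi\ge0$, and drop the nonnegative term $\int\chi|Du|^2$. We obtain
$$
\int\chi(|u|^2-m)|u|^2\le\int|\nabla\chi|\,|u|\,(k*|Y|). \tag{7}
$$
The localization error here has the same order in $\lambda$ as the left side. This makes the estimates uniform as $g/l\to0$.

*Proof of Theorem 1(a).* Let $\sigma=R^{-2/5}$, and let $\chi$ rise linearly from $0$ at $|x|=R$ to $1$ at $|x|=(1+\sigma)R$. For $|x|\le2R$ we have $|m(x-y)|\le C\lambda(1+|y|^2)$. By Young's inequality, the right side of (7) is at most $C\lambda g/(\sigma R)$. The left side is at least $2\sigma\lambda\int_{|x|>(1+\sigma)R}|u|^2$. So the fraction of atoms beyond $(1+\sigma)R$ is at most $C/(\sigma^2R)$. For any fixed $r_0$, the fraction between $R-r_0$ and $(1+\sigma)R$ is at most $C\sqrt\sigma$, by (5). Both are $O(R^{-1/5})$. ∎

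For $|a|\le R-1$, define the local profile
$$
U_a(y)=m(a)^{-1/2}e^{-ia^\perp\cdot y}u(a+y).
$$
It satisfies
$$
(H-2)U_a+m(a)|U_a|^2U_a=m(a+y)U_a,\qquad \mathbf v(a+y)=a^\perp+\nabla\arg U_a(y). \tag{8}
$$
For all $y$ we also have
$$
\Big|\frac{m(a+y)}{m(a)}-1\Big|\le\frac{2|y|+|y|^2}{R-|a|}. \tag{9}
$$

The next lemma is a counterpart of bounds in [11] and [6, Proposition 3.3].

**Lemma 2.** *There is $\varepsilon>0$ such that $\int e^{-\varepsilon|y|}|U_a|^4\le C$. The $U_a$ are uniformly bounded in every $C^j$ norm on compact sets. Their real and imaginary parts extend holomorphically, with a uniform bound, to a fixed complex neighborhood of $\{|y|\le2\}$. In particular,*
$$
|u(x)|+|Pu(x)|\le C_0\sqrt{m(x)}\qquad(|x|\le R-1). \tag{10}
$$

*Proof.* Take $\chi=e^{-\varepsilon|x-a|}$ in (7), with $\varepsilon\le1$, and use norms with respect to $\chi\,dx$. Convolution with $k$ is bounded on this weighted $L^{4/3}$, uniformly in $\varepsilon$. Hölder's inequality gives
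$$
\|u\|_4^4\le\|m\|_2\|u\|_4^2+C\varepsilon\big(\|u\|_4^4+\|m\|_2\|u\|_4^2\big).
$$
Fix $\varepsilon$ with $C\varepsilon\le\frac12$. Then $\|u\|_4^2\le C\|m\|_2\le Cm(a)$ by (9), which is the first claim.

Since $m(a)\le\lambda\le C$, the coefficients of the equation in (8) form a bounded family of polynomials. Interior estimates bound $U_a$ in $W^{2,4/3}_{\rm loc}\subset C^0$, and then in every $C^j$. The interior analytic estimates for elliptic systems [12] give the holomorphic extension. ∎

### 3.3 Nodal lines

Stability excludes holes and nodal lines. The idea of rotating the phase on one side of a nodal line goes back to Elliott, Matano and Tang [13].

**Lemma 3.** *Take a sequence of states and points $a_n$ with $R_n-|a_n|\to\infty$. Along a subsequence, $m(a_n)\to m_*\ge0$ and $U_{a_n}\to U$ in $C^\infty_{\rm loc}$. The limit is real analytic and has only isolated zeros. If $m_*=0$, then $U=\Phi(z)e^{-|z|^2/2}$ with $\Phi$ entire.*

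*Proof.* Lemma 2 and (9) give a limit for which $U$ and $PU$ are bounded and
$$
(H-2)U=m_*(1-|U|^2)U. \tag{11}
$$
Suppose $U\equiv0$. Evaluate the form in (S) on the magnetic translate to $a_n$ of $w\in\operatorname{span}(\varphi_0,\varphi_1)$, and divide by $m(a_n)$. By Lemma 2 and (9) the result tends to $-\|w\|_2^2$, which contradicts (S). So $U\not\equiv0$.

If $m_*=0$, then $e^{-|z|^2/2}DU$ is antiholomorphic and tends to zero at infinity. Hence $DU=0$, and the lemma follows in this case.

Let $m_*>0$. Then $g\asymp\lambda l\to\infty$. We first show that the constraints disappear in the limit, in the sense that
$$
Q_\infty(w):=\int|Pw|^2-(2+m_*)|w|^2+m_*\big(|U|^2|w|^2+2(\operatorname{Re}\bar Uw)^2\big)\ge0 \tag{12}
$$
for every compactly supported $w\in H^1$.

Put $w_n(a_n+y)=e^{ia_n^\perp\cdot y}w(y)$, so that $Q(w_n)\to Q_\infty(w)$. By (10), the functionals $\operatorname{Re}\langle u,\cdot\rangle$ and $R^{-2}\operatorname{Re}\langle Lu,\cdot\rangle$ are $O(1)$ on $w_n$. By (6), their matrix on the pair $(u,\tau u)$ is $2g$ times a bounded matrix with determinant $\operatorname{Cov}(\tau,t)+O(1/R)\ge c$. Thus there is $\zeta=c_1+c_2\tau$, with $c_j=O(1/g)$, such that both functionals vanish on $w_n-\zeta u$. Equation (3) gives
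$$
Q(\zeta u)=\int|\nabla\zeta|^2|u|^2+2\zeta^2|u|^4=O(1/g).
$$
The cross term between $w_n$ and $\zeta u$ is also $O(1/g)$, by (10). Hence $Q(w_n-\zeta u)\ge0$ implies (12).

Suppose now that $U$ has a nonisolated zero. A proper real analytic subset of the plane is a locally finite graph whose vertices have even degree [14]. The zero set therefore contains a Jordan curve or a properly embedded line. Let $G$ be one of its two sides, and put $W=iU1_G$. This function is locally Lipschitz. For a real cutoff $\chi$, testing (11) with $\chi^2U1_G$ gives
$$
Q_\infty(\chi W)=\int_G|\nabla\chi|^2|U|^2 .
$$
Take logarithmic cutoffs $\chi_j$, equal to one on $B(0,j)$, with $\int|\nabla\chi_j|^2\to0$. By the Cauchy–Schwarz inequality for the nonnegative form (12), $Q_\infty(\chi_jW,w)\to0$ for every test function $w$. Thus $W$ is a weak solution of the linearization of (11), and so it is real analytic. It vanishes on the other side of the curve, hence everywhere. Then $U=0$ on $G$, and $U\equiv0$, a contradiction. ∎

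We need a quantitative form of this result.

**Lemma 4.** *There are $d,K,C$ such that, for $|a|\le R-d$ and $0<\eta\le1$, the set $\{|y|\le1:|U_a(y)|\le\eta\}$ is covered by $K$ open disks of radius $C\eta^{1/K}$.*

*Proof.* Otherwise take a counterexample $U_n$ with $d=K=C=n$ for each $n$, and pass to a limit $U$ by Lemma 3. By Lemma 2, the real and imaginary parts converge uniformly in a complex neighborhood of the closed unit disk. By compactness it suffices to find such a covering near each point $y_0$ of this disk, with constants independent of large $n$. This is immediate if $U(y_0)\ne0$. So let $U(y_0)=0$, and take $y_0$ as the origin.

We claim that $\operatorname{Re}U$ and $\operatorname{Im}U$ are coprime as real analytic germs. Suppose $U=hZ$ with $h$ real and $h(0)=0$. The zero of $h$ is isolated, so $h$ has one sign nearby, and its lowest homogeneous part $h_0$ is semidefinite. By (11), the lowest homogeneous part $h_0Z_0$ of $U$ is harmonic. It is therefore orthogonal on the unit circle to $Z_0$, which has lower degree. This gives $\oint h_0|Z_0|^2=0$, which is impossible. (This is the classical argument of Brelot and Choquet.)

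Rotate the coordinates so that both germs are regular in each variable. Apply Weierstrass preparation in $y_2$ on a small fixed bidisk. Then $\operatorname{Re}U_n$ and $\operatorname{Im}U_n$ are monic polynomials in $y_2$, with convergent coefficients, times factors bounded away from zero. The resultant $\mathcal R_n(y_1)$ is a combination of the two polynomials with bounded coefficients, so
$$|\mathcal R_n(y_1)|\le C|U_n(y)|$$
for real $y$. By coprimality, $\mathcal R_n$ converges to a nonzero holomorphic function, with a zero of some order $j$ at the origin. By Hurwitz's theorem, near the origin $\mathcal R_n$ is a monic polynomial of degree $j$ times a factor bounded away from zero. Hence $|U_n(y)|\le\eta$ confines $y_1$ to $j$ intervals of length $C\eta^{1/j}$. The same argument applies to $y_2$, and together they give the covering. ∎

Letting $\eta\to0$ shows that each of these unit disks contains at most $K$ cores.

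### 3.4 Total index and neutral clusters

*Proof of Theorem 1(b) and (c).* We have $\mathbf v-x^\perp=\operatorname{Re}(\bar uPu)/|u|^2$. By (9) and (10),
$$
|\mathbf v(x)-x^\perp|\le\frac{2C_0}{|U_a(x-a)|}\qquad(|x-a|\le1,\ |a|\le R-6). \tag{13}
$$

We use the standard merging of vortex disks. Suppose that each of finitely many points $a\in\mathbb Z^2$ carries at most $K$ disks of radius $\epsilon_a$, all meeting $\overline{B}(a,1)$. Whenever two disks have intersecting closures, replace them by a disk that contains both and has radius at most the sum of their radii.

Put $K'=25K$ and assume $\epsilon_a\le1/(8K')$. Then every disk in this process is made of at most $K'$ original disks. Indeed, merging two such disks gives radius at most $\frac14$. All constituents of the new disk thus belong to lattice points within distance two of its center, and there are at most $K'$ of them. The process ends with disks that have disjoint closures. Each has radius at most $K'\max\epsilon_a$, with the maximum taken over lattice points within distance two of its center.

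For (c), use the lattice points with $r_0-2\le|a|\le R-r_0+2$, and apply Lemma 4 with $\eta=8C_0/|a|$. For large $r_0$ the merging applies. It gives disks of radius at most $C|x|^{-1/K}$, where $x$ is the center. Outside these open disks, (13) shows that
$$
u\neq0,\qquad|\mathbf v-x^\perp|\le\tfrac12|x|\qquad(r_0-1\le|x|\le R-r_0+1).
$$
Keep the disks that meet the annulus in (c). They contain all its fixed points. On each of their boundaries, the linear homotopy from $\mathbf v$ to $x^\perp$ has no zero. None of the disks contains the origin, so each is neutral. This proves (c) with $\alpha=1/K$.

For (b), use all lattice points with $|a|\le R-r_0+2$, and a fixed $\eta$ small enough for the merging. Outside the resulting disks, $|\mathbf v-x^\perp|\le2C_0/\eta$. Let $\Gamma$ be the boundary of the union of $B(b,\rho)$ with those small disks that meet its boundary circle. There are $O(\rho)$ of them. Thus $\Gamma$ is a Jordan curve of length $O(\rho)$, enclosing an area $\pi\rho^2+O(\rho)$. The integral $\oint x^\perp\cdot d\ell$ is twice this area, so $n_{\mathbf v}(\Gamma)=\rho^2+O(\rho)$.

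Take $r_0>2C_0/\eta$. If $b=0$ and $\rho\ge r_0$, then $\mathbf v$ is homotopic to $x^\perp$ on $\Gamma$ without zeros, and $i_{\mathbf v}(\Gamma)=1$.

The upper bound on the number of cores follows from Lemma 4. For a sufficiently large fixed radius the circulation is nonzero, so $\Gamma$ encloses a core. Packing disjoint disks of fixed size gives the lower bound. ∎

### 3.5 Binding length

*Proof of Theorem 2.* (a) Lemma 2 bounds $M$, so $|My|\ge c\delta|y|$. Taylor's formula on a small disk $|y|\le\rho_\delta$ shows that $U_a$ has no other zero there, and that
$$
\nabla\arg U_a=V+\mathcal E,\qquad V(y)=\frac{\det M}{|My|^2}\,y^\perp,\qquad|\mathcal E|+|y||\nabla\mathcal E|\le C_\delta .
$$
Put $y=\xi/|a|$. By (8), the condition $\mathbf v=0$ reads
$$
\hat a^\perp+V(\xi)+|a|^{-1}\mathcal E(\xi/|a|)=0 .
$$
For large $|a|$, any solution has $\frac12\le|V(\xi)|\le2$, so it lies in a fixed compact annulus. On that annulus the last term is $O(1/|a|)$ in $C^1$. The map $V$ is a diffeomorphism of the punctured plane, and $V(-\gamma\hat a)=-\hat a^\perp$. The inverse function theorem gives exactly one solution, $\xi=-\gamma\hat a+O(1/|a|)$. This is (4). The constants are uniform because $M$ ranges over a compact set of invertible matrices.

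The matrix $dV$ is symmetric. By homogeneity, $dV(\xi)\xi=-V(\xi)$, which is orthogonal to $\xi$. Hence $\det dV=-|V|^2/|\xi|^2<0$, and the solution is a nondegenerate saddle.

(b) Here $\lambda\to0$, so every subsequential limit in Lemma 3 is $\Phi e^{-|z|^2/2}$ with $\Phi\not\equiv0$ entire.

In the first case, choose a small circle on which $\Phi\ne0$. Convergence of the degree shows that $\Phi$ has exactly one zero inside, counted with multiplicity. Thus $\Phi'(0)\neq0$, and $M$ tends to multiplication by $\Phi'(0)$. This gives $\det M\to|\Phi'(0)|^2$ and $\gamma\to1$.

In the second case, (13) gives $|U_a(0)|\le2C_0/|a|$, so $\Phi(0)=0$. The limit has positive degree on every small circle. Each such circle therefore eventually encloses a core. ∎

### 3.6 Unit coupling

Let $g=1$ and $\omega=1-\Omega$. Write $1+E(\omega)$ for the minimum of $F(\psi)-\Omega\langle\psi,L\psi\rangle$ over $\|\psi\|_2=1$. This functional is half the one in [5]. We use two results of that paper, for $\omega\downarrow0$.

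* [5, Corollary 1.5]: $E(\omega)=A\sqrt\omega-A'\omega+o(\omega)$, with constants $A>0$ and $A'$.
* [5, Theorems 1.1 and 1.3]: Consider normalized solutions of (1) whose energy exceeds this minimum by $o(\omega)$. Their rescaled density converges weakly to an inverted parabola, with radius $R_*=(3A/(2\sqrt\omega))^{1/2}$ before rescaling. In each fixed interior fraction of this disk, the cores are nondegenerate and have circulation one. Their nearest neighbor distances tend uniformly to $(2\pi/\sqrt3)^{1/2}>1$.

The function $e(l)$ is not known to be convex, so a ground state at given $l$ need not minimize the energy at its own $\Omega$. The following lemma closes this gap.

**Lemma 5.** *As $l\to\infty$, any ground state, with multiplier $\Omega=1-\omega_l$, exceeds the minimum at this $\Omega$ by $o(\omega_l)$. Moreover $\omega_l\sim A^2/(4l^2)$.*

*Proof.* Put $f(l)=e(l)-l-1$. It is positive and nonincreasing, by the Proposition, and $E(\omega)=\min_l(f(l)+\omega l)$.

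Multiply a ground state $\psi$ by a real function $\zeta$ that preserves its norm. By (1), $F-\Omega\langle L\rangle$ increases by exactly
$$
\frac12\int|\nabla\zeta|^2|\psi|^2+\frac12\int(\zeta^2-1)^2|\psi|^4,
$$
as in the identity of Lassoued and Mironescu [15]. Choose $\zeta^2=1+\sigma(\tau-\mathbb E\tau)$ with $|\sigma|\le\frac18$. By Lemma 1 the increase is at most $C\sigma^2/l$. By (6) the angular momentum changes by $\sigma(R^2\operatorname{Cov}(\tau,t)+O(R))$, and the coefficient of $\sigma$ is at least $cl$. Consequently
$$
f(l')+\omega_ll'\le f(l)+\omega_ll+C(l'-l)^2/l^3\qquad(|l'-l|\le cl). \tag{14}
$$

Let $f_0(l)=A^2/(4(l+A'))$, and for given $l$ put $\omega=-f_0'(l)$. The expansion of $E$ reads
$$
E(\omega)=f_0(l)+\omega l+o(l^{-2}). \tag{15}
$$
In particular, $f(l)\ge f_0(l)-o(l^{-2})$.

Take a minimizer at this fixed $\omega$, and let $l_*$ be its angular momentum. It is a ground state at $l_*$, with multiplier $1-\omega$. Complex conjugation shows that $l_*\ge0$. Since $f(l_*)\le E(\omega)\to0$, we have $l_*\to\infty$, and Lemma 1 gives $l_*\asymp l$. The lower bound on $f(l_*)$ and (15) now give
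$$
\frac{\omega(l_*-l)^2}{l_*+A'}=f_0(l_*)+\omega l_*-f_0(l)-\omega l\le o(l^{-2}).
$$
Thus $l_*-l=o(\sqrt l)$. Applying (14) at $l_*$, with $l'=l$, proves
$$
f(l)=f_0(l)+o(l^{-2}).
$$

Next apply (14) at $l$, with $l'=l\pm\delta\sqrt l$, and use the convexity of $f_0$. We get
$$|\omega_l-\omega|\,\delta\sqrt l\le(C\delta^2+o(1))\,l^{-2}$$
for every fixed $\delta>0$. Hence $\omega_l-\omega=o(l^{-5/2})$. The energy excess is
$$
f(l)+\omega_ll-E(\omega_l)=(l+A')(\sqrt{\omega_l}-\sqrt\omega)^2+o(l^{-2})=o(l^{-2}).
$$
This is $o(\omega_l)$. ∎

*Proof of Theorem 3.* By Lemma 5 the results of [5] apply, with $R_*^2\sim3l$. The convergence of the density and Theorem 1(a) force $R\ge(1-o(1))\sqrt{3l}$.

Fix $\theta<\theta'<1$. For large $l$, every core in $|x|\le\theta'\sqrt{3l}$ has circulation one and is at distance more than one from all other cores. By Theorem 2(b), these cores have $\det M\ge\delta$ for some $\delta>0$ independent of $\theta'$, and $\gamma\to1$ uniformly. For $r_1$ large enough, Theorem 2(a) gives exactly one stagnation point within distance $\rho_\delta$ of each such core with $|a|\ge r_1-1$. It is a nondegenerate saddle and satisfies (4).

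Increase $r_1$ if necessary. By the last statement of Theorem 2(b), every stagnation point with $r_1-1\le|x|\le\theta'\sqrt{3l}$ lies within $\rho_\delta\le\frac14$ of a core. The separation of the cores makes the correspondence one to one. ∎

## Conclusion

We have shown that a stable condensate with large angular momentum has total index one on curves that follow any circle between the central disk and the boundary layer. In this region its fixed points form small neutral clusters. A vortex that is uniformly nondegenerate binds one saddle, at a distance inversely proportional to its distance from the trap center.

This answers the question of [2] in the following sense. For bounded $g/l$ there is no phase with a positive density of unbound vortices in the bulk, even among metastable states. The unbound vortices of $\mathcal D$ lie in a central disk whose radius does not grow with $l$, and their fraction is $O(1/l)$. Pairing appears once the condensate outgrows that disk. Bifurcations at particular finite values of $l$ are not excluded.

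The constants in Theorems 1–3 come from compactness and are not explicit, so the theorems do not predict the particular configurations computed in [2]. For general $g$ we have not excluded degenerate cores, which can absorb their saddles. This is why Theorem 1 is stated for neutral clusters. The boundary layer, the exterior of the cloud, and the Gross–Pitaevskii equation with $g\gg l$ are not covered.

## Appendix: Fixed point structure of the point vortex model

At strong coupling with a bounded number of vortices, the rescaled vortex positions are governed by the energy [16]
$$
\mathcal W=-2\sum_{j<k}\log|a_j-a_k|+\sum_{j=1}^n|a_j|^2 .
$$
The flow in this model is $\nabla\arg\Pi$, where $\Pi(z)=\prod_j(z-a_j)$. Its stagnation points are the $n-1$ zeros of $\Pi'$.

**Theorem 4.** *In any minimizer of $\mathcal W$, for any $n$, each vortex $a$ with $|a|\ge4$ has exactly one stagnation point $s$ within distance $2/5$. It is a nondegenerate saddle, and*
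$$
\Big|s-a+\frac a{|a|^2}\Big|\le\frac9{|a|^3}.
$$
*These pairs are disjoint. At most $81$ vortices remain, together with exactly one fewer stagnation points, counted with multiplicity.*

*Proof.* Let $\Pi_a=\Pi/(z-a)$. By minimality, $\log|\Pi_a(z)|-|z|^2/2$ is largest at $z=a$.

We recall Lieb's separation argument, recorded in [17]. If $b$ is another vortex, this function is the sum of $\log|z-b|-|z-b|^2/2$ and a subharmonic function. The first term increases strictly with $|z-b|$ up to $|z-b|=1$. The maximum principle therefore gives $|a-b|\ge1$.

For $|w|<1$ we can thus write $\Pi_a(a+w)=\Pi_a(a)e^{\bar aw+h(w)}$, with $h=\sum_{j\ge1} h_jw^j$ holomorphic. Maximality gives $\operatorname{Re}h\le|w|^2/2$. Letting $w\to0$ shows that $h_1=0$ and $|h_2|\le\frac12$. Carathéodory's inequality for $1-2h$ gives $|h_j|\le1$. For $|w|\le2/5$ it follows that
$$
|wh'(w)|\le|w|^2\Big(1+\sum_{j\ge3}j(2/5)^{j-2}\Big)\le3.45\,|w|^2\le0.552 .
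$$
The stagnation points $a+w$ solve $1+\bar aw+wh'(w)=0$. On $|w|=2/5$ we have $|\bar aw|\ge1.6>1.552$. By Rouché's theorem there is exactly one solution inside. It is a simple zero of $\Pi'$, hence a nondegenerate saddle. It satisfies $|w|\le1.552/|a|$, and therefore
$$|w+1/\bar a|\le3.45\,|w|^2/|a|\le9/|a|^3 .$$

The open disks of radius $\frac12$ about the vortices are disjoint. So the pairs are disjoint, and at most $(4.5/0.5)^2=81$ vortices have $|a|<4$. ∎
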